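\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Conf}{\mathrm{Conf}}

\begin{document}
\title[Explicit kernels for infinite Pickrell measures]{Explicit kernels for all integrable multiplicative functionals in the ergodic decomposition of infinite Pickrell measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

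\begin{abstract}
We determine which multiplicative functionals turn the ergodic decomposition measure of a Pickrell measure into a nonzero finite measure. Theorem \ref{general} gives the correlation kernel for every one of them and for every real value of the parameter. For quasi-rational weights the formula consists of Wronskians of Bessel functions and contains the formula of Bufetov and Qiu. Theorem \ref{converse} characterizes the functionals for which such a finite expression in Bessel functions exists.
\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Outline of the main results}
\subsubsection{Pickrell measures and the infinite Bessel process}
Let $s\in\R$. The Pickrell measure $\mu^{(s)}$ is the measure on infinite complex matrices whose large $n\times n$ corners have density proportional to $\det(1+z^*z)^{-2n-s}$. Its ergodic decomposition under $U(\infty)\times U(\infty)$ is encoded by a measure $\B^{(s)}$ on the space $\Conf((0,\infty))$ of configurations. Denote by $\widetilde\B^{(s)}$ the image of $\B^{(s)}$ under the substitution $y=4/x$.

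For $s>-1$, by Borodin and Olshanski \cite{BO}, $\widetilde\B^{(s)}$ is the Bessel process of Tracy and Widom \cite{TW}. It is the determinantal measure induced by the orthogonal projection with kernel
\[
\widetilde J^{(s)}(y,z)=\frac{J_s(\sqrt y)\sqrt z\,J_s'(\sqrt z)-\sqrt y\,J_s'(\sqrt y)J_s(\sqrt z)}{2(y-z)}.
\]
In this case put $\widetilde H^{(s)}=\operatorname{Ran}\widetilde J^{(s)}$.

For $s\le-1$ the measure is infinite and is defined up to a constant factor. Choose the integer $n_s$ so that $s+2n_s\in(-1,1]$. Let $\widetilde H^{(s)}$ be spanned by $\operatorname{Ran}\widetilde J^{(s+2n_s)}$ and the functions $y^{s/2+j}$, $0\le j<n_s$. When $s$ is an odd integer, the last of these functions, $y^{-1/2}$, is replaced by $y^{-1/2}J_0(\sqrt y)$. Bufetov \cite[Proposition 1.1, the remark after it, and Theorem 1.11]{Buf1} proved the following.
\begin{itemize}
\item[(B)] For $\widetilde\B^{(s)}$-almost every configuration the particles do not accumulate at $0$. For each $\varepsilon>0$, the set $\Conf_\varepsilon$ of configurations contained in $(\varepsilon,\infty)$ has finite positive measure. The normalized restriction of $\widetilde\B^{(s)}$ to $\Conf_\varepsilon$ is the determinantal measure induced by the orthogonal projection onto $\chi_{(\varepsilon,\infty)}\widetilde H^{(s)}$.
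\end{itemize}

For a Borel function $g:(0,\infty)\to[0,\infty)$, put $\Psi_g(X)=\prod_{x\in X}g(x)$ if $\sum_{x\in X}|g(x)-1|<\infty$, and $\Psi_g(X)=0$ otherwise. When $g\le1$ this is the usual product. For suitable $g$ the measure $\Psi_g\B^{(s)}$ is finite, and its normalization is determinantal with a projection kernel $\Pi^g$. Bufetov remarked in \cite[\S1.1]{Buf1} that a formula for $\Pi^g$ seemed possible only for very few $g$. Answering a question of Olshanski, Bufetov and Qiu \cite{BQ} found one for
\begin{equation}\label{BQ-g}
g(x)=\prod_{j=1}^m\frac4{4+v_jx},\qquad v_j>0\text{ distinct},\quad s+m>-1.
\end{equation}
We find all $g$ for which $\Pi^g$ exists, give a formula for all of them, and decide when that formula can be made finite in terms of Bessel functions.

\subsubsection{Formulation of the main results}
Throughout, $s$ is an arbitrary real number, and we attach to $g$ the weight
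\[
w(y)=y^sg(4/y),\qquad y>0.
\]
We call $g$ and $w$ \emph{admissible} if
\begin{equation}\label{adm}
\int_0^1|g(x)-1|\,x^{-3/2}\,dx+\int_1^\infty g(x)\,x^{-s-2}\,dx<\infty .
\end{equation}
For $t>0$, let $\E^t=\E^t_s$ be the space of entire functions $f$ such that $k\mapsto f(k^2)$ has exponential type at most $t$ and $\int_1^\infty|f(y)|^2y^s\,dy<\infty$. If $w$ is admissible, then $\E^t$ is a closed subspace of $L^2(w\,dy)$ and has a reproducing kernel $\K^t_w$ (Lemma \ref{norms}). We write $\K_w=\K^1_w$.

\begin{thm}\label{criterion}
The integral $Z(g)=\int\Psi_g\,d\B^{(s)}$ is finite and positive if and only if $g$ is admissible. In that case $Z(g)^{-1}\Psi_g\B^{(s)}$ is determinantal, with the projection kernel
\[
\Pi^g(x,x')=\frac4{xx'}\sqrt{w(4/x)w(4/x')}\;\K_w(4/x,4/x').
\]
\end{thm}

We call $w$ \emph{quasi-rational} if, almost everywhere,
\begin{equation}\label{qr}
w(y)=(y-a)^\nu\,\frac{P(y)}{Q(y)}\,\chi_{(a,\infty)}(y),\qquad a\ge0,\quad\nu>-1.
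\end{equation}
Here $P,Q$ are real monic polynomials of degrees $p,q$ with $\nu+p-q=s$, and $P\ge0$, $Q>0$ on $[a,\infty)$. Such a weight is admissible, and every admissible rational $g$ gives a weight of this form with $a=0$. Put
\begin{equation}\label{phipsi}
\begin{split}
\phi(t,y)&=(y-a)^{-\nu/2}J_\nu(t\sqrt{y-a}),\\
\psi(t,y)&=(a-y)^{\nu/2}K_\nu(t\sqrt{a-y}).
\end{split}
\end{equation}
Let $u_1,\dots,u_N$, where $N=p+q$, be the following functions of $t$:
\begin{itemize}
\item $\partial_y^j\phi(t,\alpha)$, for each complex zero $\alpha$ of $P$ and each $j\ge0$ smaller than its multiplicity;
\item $\partial_y^j\psi(t,\beta)$, for each complex zero $\beta$ of $Q$ and each $j\ge0$ smaller than its multiplicity.
\end{itemize}
The letter $W$ stands for the Wronskian in $t$.

\begin{thm}\label{closed}
Let $w$ be quasi-rational, and set
\[
A(t,y)=\frac{W(u_1,\dots,u_N,\phi(\cdot,y))(t)}{P(y)},\qquad C(t)=W(u_1,\dots,u_N)(t).
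\]
Then $C$ has no zeros on $(0,\infty)$ and, with $B=\partial A/\partial t$,
\begin{equation}\label{main}
\Pi^g(x,x')=\frac{\sqrt{w(4/x)w(4/x')}}{2\,C(1)^2\,(x'-x)}
\begin{vmatrix}A(1,4/x)&B(1,4/x)\\ A(1,4/x')&B(1,4/x')\end{vmatrix}.
\end{equation}
\end{thm}

The main theorem of \cite{BQ} is the case $a=0$, $P=1$, $Q=\prod(y+v_j)$ with distinct $v_j>0$. Another case is $g=\chi_{(0,R)}$ with $s=-m$ a negative integer, which gives the restrictions appearing in (B). There $a=4/R$, $\nu=0$, $P=1$, $Q=y^m$, and one can take $u_{j+1}(t)=t^jK_j(t\sqrt a)$ for $0\le j<m$.

Formula \eqref{main} persists for every admissible $g$. Fix any quasi-rational weight $w_0$ with the same $s$, for example $y^{s+m}(1+y)^{-m}$ with $s+m>-1$. Let $g_0$ be the corresponding function and $\Phi_0$ the ratio $A/C$ of Theorem \ref{closed} for $w_0$. Put
\[
\K^t_0(y,z)=\frac t2\cdot\frac{\Phi_0(t,y)\,\partial_t\Phi_0(t,z)-\partial_t\Phi_0(t,y)\,\Phi_0(t,z)}{y-z}.
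\]

\begin{thm}\label{general}
Let $g$ be admissible, put $\sigma=w-w_0$, and set
\begin{align*}
C(t)&=\sum_{n\ge0}\frac1{n!}\int_{\R_+^n}\det\big[\K_0^t(\eta_i,\eta_j)\big]_{i,j=1}^n\prod_{i=1}^n\sigma(\eta_i)\,d\eta_i,\\
A(t,y)&=\sum_{n\ge0}\frac1{n!}\int_{\R_+^n}
\det\begin{bmatrix}\Phi_0(t,y)&\K_0^t(y,\eta_j)\\ \Phi_0(t,\eta_i)&\K_0^t(\eta_i,\eta_j)\end{bmatrix}_{i,j=1}^n\prod_{i=1}^n\sigma(\eta_i)\,d\eta_i .
\end{align*}
These series converge absolutely, $C>0$, and $C(1)=Z(g)/Z(g_0)$. The derivative $B=\partial A/\partial t$ exists, and \eqref{main} holds. Moreover,
\begin{equation}\label{integral}
\K_w(y,z)=\sum_{0\le j<-(s+1)/2}\pi_j(y)\pi_j(z)+\frac12\int_0^1\frac{A(t,y)A(t,z)}{C(t)^2}\,t\,dt,
\end{equation}
where $\pi_j$ is the orthonormal polynomial of degree $j$ for the weight $w$.
\end{thm}

If $w$ is quasi-rational, we may take $w_0=w$, so \eqref{integral} also holds with the Wronskians of Theorem \ref{closed}.

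We next ask when the series can be replaced by a finite expression. Write $\mathcal J_\nu(y)=y^{-\nu/2}J_\nu(\sqrt y)$. We say that $\Pi^g$ is \emph{of Bessel type} if there are $\nu,a\in\R$ and rational functions $r_{ij}$ with
\begin{equation}\label{type}
\K_w(y,z)=\sum_{i,j=0}^1r_{ij}(y,z)\,\mathcal J_{\nu+i}(y-a)\,\mathcal J_{\nu+j}(z-a).
\end{equation}
The kernels of Theorem \ref{closed} are of this type. Call a function \emph{elementary} if it has the form
\[
r_1(z)(a-z)^\nu+r_2(z)\qquad\text{or}\qquad r_1(z)\log(a-z)+r_2(z),
\]
with $r_1,r_2$ rational and $a,\nu\in\R$. Introduce the regularized Stieltjes transform
\[
\m(z)=\int_0^\infty\Big(\frac{1+z}{1+y}\Big)^{n}\frac{w(y)\,dy}{y-z},
\]
where $n$ is an integer so large that $\int w(y)(1+y)^{-n}dy<\infty$. Increasing $n$ changes $\m$ by a polynomial.

\begin{thm}\label{converse}
Let $g$ be admissible. The kernel $\Pi^g$ is of Bessel type if and only if there is an elementary function $M$ such that, for every $c<2$,
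\[
\m(z)-M(z)=O\big(e^{-c\sqrt{-z}}\big)\qquad\text{as }z\to-\infty.
\]
\end{thm}

\begin{cor}\label{cor}
Let $g$ be admissible, and put $g_t(x)=g(t^2x)$.
\begin{itemize}
\item[(a)] If $w$ is quasi-rational, every $\Pi^{g_t}$ is of Bessel type. Otherwise, the set of those $t$ for which $\Pi^{g_t}$ is of Bessel type is bounded.
\item[(b)] Suppose that $g$ agrees on some interval $(0,\delta)$ with a function analytic at $0$. Then $\Pi^g$ is of Bessel type if and only if $w$ is quasi-rational.
\end{itemize}
\end{cor}

Thus for $g=e^{-\beta x}$, $\beta>0$, the kernel is never of Bessel type. For $g=\chi_{(0,R)}$ it is of Bessel type exactly when $s\in\Z$. For admissible $g=(1+vx)^{-\gamma}$, $v>0$, it is of Bessel type exactly when $\gamma\in\Z$. These statements concern the shape \eqref{type} only. They do not exclude formulae in other special functions, such as Painlev\'e transcendents.

\subsubsection{Relation to earlier work}
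The sufficiency of \eqref{adm} is due to Bufetov when $0<g\le1$ and $g$ is bounded below on bounded intervals \cite[Proposition 5]{Buf0}; see also \cite[Corollary 2.19]{Buf1}. Theorem \ref{criterion} removes these restrictions and adds necessity.

Besides \eqref{BQ-g}, the paper \cite{BQ} treats double positive zeros when $s>-1$, and one double pole. All its formulae come from scaling limits, and the authors note that they have no other derivation. Ours is direct. For \eqref{BQ-g} with $s\le-1$, the integral form \eqref{integral} is obtained there only for $m=1$, $-2<s<-1$. Related determinants of Bessel functions describe products and ratios of characteristic polynomials at the hard edge \cite{DN,AF,Van}. That Darboux--Crum transformations \cite{Crum} multiply a spectral density by a rational function is classical; see \cite{KST1} for Bessel operators. The shape of Theorem \ref{closed} is therefore the expected one.

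For $s>-1$, the resolvent formula for $\Pi^g$ is Bufetov's \cite{Buf0}. Its integrable structure was studied by Claeys and Glesner \cite{CG}. Ruzza \cite{Ruz} and Molag, Silva and Zhang \cite{MSZ} connected it with integrable equations, for piecewise smooth $g$ tending rapidly to $1$ at the origin. Theorem \ref{general} covers all real $s$ and assumes only \eqref{adm}. The algebra in its proof is that of Its, Izergin, Korepin and Slavnov \cite{IIKS}. The spaces $\E^t$ form a chain in the sense of de Branges \cite{dB}.

We know of no earlier form of Theorem \ref{converse}. Its condition is modelled on Simon's local Borg--Marchenko theorem \cite{Sim}; see \cite{KST2} for singular potentials.

\subsection{Organization of the paper}
Section 2 collects estimates for $\E^t$ and for Bessel functions. Section 3 computes $\K^t_w$ for quasi-rational weights. Section 4 proves Theorem \ref{criterion}, and with it Theorem \ref{closed}. Section 5 proves Theorem \ref{general}, and Section 6 proves Theorem \ref{converse} and Corollary \ref{cor}.

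\section{Preliminary estimates.}
\subsection{Notation}
We write $F\lesssim G$ if $F\le cG$ for a constant $c$, and $F\asymp G$ if also $G\lesssim F$. On functions of $(t,y)$, a prime denotes $\partial/\partial t$. Put
\[
\varrho(y)=(1+|y|)^{-s/2-1/4},\qquad w_*(y)=y^{-1/2}(1+y)^{s+1/2}.
\]
A weight $w\ge0$ is admissible if and only if $\int_0^\infty|w-w_*|\varrho^2\,dy<\infty$. We write $\langle\cdot,\cdot\rangle_w$ for the inner product of $L^2(w\,dy)$ and abbreviate $w_*$ to $*$ in subscripts. Thus
\[
\|f\|_*^2=\int_\R|f(k^2)|^2(1+k^2)^{s+1/2}\,dk .
\]

\subsection{The spaces $\E^t$}
\begin{lem}\label{growth}
For $0<t\le t_0$ and $f\in\E^t$,
\[
|f(y)|\le c\,\|f\|_*\,\varrho(y)\,e^{t|\im\sqrt y|},\qquad y\in\C,
\]
where $c$ depends only on $s$ and $t_0$. Moreover, $f(y)=o\big(\varrho(y)e^{t|\im\sqrt y|}\big)$ as $|y|\to\infty$.
\end{lem}

\begin{proof}
The function $F(k)=(k+i)^{s+1/2}e^{itk}f(k^2)$ is of exponential type in the closed upper half-plane. It satisfies $\limsup_{r\to\infty}r^{-1}\log|F(ir)|\le0$ and $\|F\|_{L^2(\R)}=\|f\|_*$. By the Plancherel--P\'olya theorem \cite[\S6.7]{Boas}, its $L^2$ norm on every line $\im k=r>0$ is at most $\|f\|_*$, so $F$ lies in the Hardy space $H^2$. Hence $|F|\lesssim\|f\|_*$ and $F(k)\to0$ as $k\to\infty$, both in $\im k\ge1$.

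As $f(k^2)$ is even, the integral of $|f(k^2)|^2(1+|k|)^{2s+1}$ over the strip $|\im k|<2$ is at most a constant times $\|f\|_*^2$. The mean value inequality on unit discs now gives both assertions for $|\im k|\le1$.
\end{proof}

In particular, $(\E^t,\|\cdot\|_*)$ is a Hilbert space with continuous point evaluations.

An entire function $F$ is a \emph{test function of type $\tau$} if, for every $n$,
\[
|F(y)|\le c_n(1+|y|)^{-n}e^{\tau|\im\sqrt y|}.
\]
By the Paley--Wiener theorem, these are exactly the functions
\begin{equation}\label{test}
F(y)=\int_\R\varphi(\xi)\cos(\xi\sqrt y)\,d\xi
\end{equation}
with $\varphi$ smooth, even and supported in $[-\tau,\tau]$. Fix a test function $S$ of type $1$ with $S(0)=1$, and put $S_\varepsilon(y)=S(\varepsilon^2y)$. Test functions of type less than $t$ are dense in $\E^t$: approximate $f$ by $f(b^2y)S_\varepsilon(y)$, letting first $\varepsilon\downarrow0$ and then $b\uparrow1$.

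\begin{lem}\label{norms}
Let $w$ be admissible and $t>0$. There is a trace class operator $T_w$ on $\E^t$ such that $\langle f_1,f_2\rangle_w=\langle(1+T_w)f_1,f_2\rangle_*$, and $1+T_w$ is positive and invertible. For admissible $w,\tilde w$,
\begin{equation}\label{trace}
\|T_w-T_{\tilde w}\|_1\lesssim\int_0^\infty|w-\tilde w|\varrho^2\,dy.
\end{equation}
The reproducing kernel $\K^t_w$ exists, and $\K^t_w(y,y)\asymp\varrho(y)^2$ for $y\ge0$.
\end{lem}

\begin{proof}
Let $e_y$ represent evaluation at $y$ with respect to $\langle\cdot,\cdot\rangle_*$. Then $\|e_y\|_*\lesssim\varrho(y)$ for $y\ge0$, and
\[
T_w=\int_0^\infty(w-w_*)(y)\,\langle\cdot,e_y\rangle_*\,e_y\,dy
\]
converges in trace norm. This gives \eqref{trace}. Since $w>0$ on a set of positive measure, $1+T_w$ is positive and injective, hence invertible. So the two norms are equivalent, the kernel exists, and it obeys the upper bound.

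For the lower bound at a large point $y=k_0^2$, take
\[
f(k^2)=S_t((k-k_0)^2)+S_t((k+k_0)^2).
\]
Then $f(k_0^2)\to1$ and $\|f\|_*\lesssim k_0^{s+1/2}$. On bounded sets the bound follows from continuity, because evaluation at a point never vanishes identically: $\E^t$ is stable under dividing out zeros.
\end{proof}

We use the kernel in its bilinear form. It is symmetric and entire in both variables, and $f(z)=\int f(y)\K^t_w(y,z)w(y)\,dy$ for $f\in\E^t$. By the last remark of the proof, $\K^t_w(\cdot,z)\not\equiv0$ for every $z\in\C$.

Suppose $\sigma$ is real and $\int|\sigma|\varrho^2<\infty$. Let $T_{w,\sigma}$ be the operator of the form $\int f_1\overline{f_2}\,\sigma\,dy$ on $(\E^t,\langle\cdot,\cdot\rangle_w)$. As above it is of trace class, $\tr T_{w,\sigma}=\int\K^t_w(y,y)\sigma(y)\,dy$, and
\begin{equation}\label{fredholm}
\det(1+T_{w,\sigma})=\sum_{n\ge0}\frac1{n!}\int_{\R_+^n}\det[\K^t_w(\eta_i,\eta_j)]\prod_{i=1}^n\sigma(\eta_i)\,d\eta_i .
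\end{equation}
If $w+\sigma$ is admissible, then $1+T_{w,\sigma}=(1+T_w)^{-1}(1+T_{w+\sigma})$.

\subsection{Asymptotic formulae for Bessel functions}
Let $\nu>-1$ and $a\in\R$, and let $\phi,\psi$ be as in \eqref{phipsi}. We recall some standard facts \cite[Chapter 9]{AS}. The function $\phi$ is entire in $y$, and $\psi$ is holomorphic off $[a,\infty)$. Both solve
\begin{equation}\label{ode}
Lu=-yu,\qquad L=\partial_t^2+t^{-1}\partial_t-\nu^2t^{-2}-a .
\end{equation}
Denoting by $\pm$ the boundary values on $(a,\infty)$ from above and below, we have
\begin{equation}\label{jump}
t(\psi\phi'-\psi'\phi)=1,\qquad\psi_+-\psi_-=\pi i\,(y-a)^\nu\phi .
\end{equation}
As $y\to a$, each $\partial_t^j\psi$ is $o(|y-a|^{-1})$.

Put $\kappa=\sqrt{a-y}$ with $\re\kappa\ge0$, so that $\re\kappa=|\im\sqrt y|+O(1)$. As $|y|\to\infty$, uniformly in $\arg y$ and locally uniformly in $t>0$,
\begin{equation}\label{bounds}
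\partial_t^j\phi=O\big(|\kappa|^{j-\nu-1/2}e^{t\re\kappa}\big),\qquad
\partial_t^j\psi=O\big(|\kappa|^{j+\nu-1/2}e^{-t\re\kappa}\big).
\end{equation}
As $y\to-\infty$,
\begin{equation}\label{asym}
\partial_t^j\phi\sim\kappa^j\phi,\qquad\partial_t^j\psi\sim(-\kappa)^j\psi,\qquad\phi\psi\sim\frac1{2t\kappa}.
\end{equation}

\section{Explicit Kernels: Quasi-Rational Weights.}

Let $w$ be given by \eqref{qr}, and let $A,C$ be as in Theorem \ref{closed}.

\begin{prop}\label{qr-kernel}
For every $t>0$ we have $C(t)\ne0$. The function $\Phi=A/C$ satisfies
\begin{align}
\K^t_w(y,z)&=\frac t2\cdot\frac{\Phi(t,y)\Phi'(t,z)-\Phi'(t,y)\Phi(t,z)}{y-z},\label{CD}\\
\partial_t\K^t_w(y,z)&=\frac t2\,\Phi(t,y)\Phi(t,z).\label{dt}
\end{align}
For $y\ge0$, locally uniformly in $t$, we have $|\Phi|\lesssim\varrho(y)$ and $|\Phi'|\lesssim(1+y)^{1/2}\varrho(y)$.
\end{prop}

\begin{proof}
Fix $t$. Let $\ell=\sum_{j\le d}c_j\partial_t^j$, evaluated at this $t$, be a functional that annihilates $u_1,\dots,u_N$. Then $F=\ell\phi/P$ is entire and $G=\ell\psi/Q$ is holomorphic off $[a,\infty)$. By \eqref{jump}, \eqref{bounds} and the relation $\nu+p-q=s$,
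\begin{equation}\label{FG}
\begin{gathered}
G_+-G_-=\pi i\,wF,\\
F=O\big(|\kappa|^{d-N-s-1/2}e^{t\re\kappa}\big),\qquad
G=O\big(|\kappa|^{d-N+s-1/2}e^{-t\re\kappa}\big).
\end{gathered}
\end{equation}
We shall apply the residue theorem in the plane slit along $[a,\infty)$. If $\Theta$ is meromorphic there with finitely many poles, has continuous boundary values on $(a,\infty)$, and is $o(|y-a|^{-1})$ both at $a$ and at infinity, then
\begin{equation}\label{res}
\int_a^\infty(\Theta_+-\Theta_-)\,dy=2\pi i\sum\operatorname{Res}\Theta .
\end{equation}

\emph{Step 1: $C(t)\neq0$.} If $C(t)=0$, there is a nonzero $\ell$ as above with $d=N-1$. The function $\Theta(y)=\overline{F(\bar y)}\,G(y)$ is $O(|y|^{-3/2})$ at infinity and has no poles. By \eqref{res}, $\int|F|^2w=0$, so $\ell\phi\equiv0$. This contradicts the first relation in \eqref{asym}.

\emph{Step 2: a Wronskian identity.} By Step 1, the formula
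\[
Du=W(u_1,\dots,u_N,u)/C
\]
defines a monic differential operator of order $N$ with smooth coefficients on $(0,\infty)$. We have $\Phi=D\phi/P$. Put $\Psi=D\psi/Q$. Then \eqref{FG} applies to $(\Phi,\Psi)$ with $d=N$ and to $(\Phi',\Psi')$ with $d=N+1$. In particular, $\Phi$ and $\Phi'$ obey the stated bounds.

The function $t(\Psi\Phi'-\Psi'\Phi)$ has no jump across $(a,\infty)$, has a removable singularity at $a$, and is bounded. It is therefore constant in $y$. As $y\to-\infty$, \eqref{asym} gives $\Phi'\sim\kappa\Phi$, $\Psi'\sim-\kappa\Psi$ and
\[
\Phi\Psi\sim(-\kappa^2/y)^N\phi\psi\sim\frac1{2t\kappa}.
\]
So the constant equals $1$.

\emph{Step 3: the reproducing property.} Denote the right side of \eqref{CD} by $\K(y,z)$. By \eqref{FG}, it is an entire function of $y$ which is $O(|y|^{-s/2-3/4}e^{t|\im\sqrt y|})$. Hence $\K(\cdot,z)\in\E^t$. For $f\in\E^t$ and $z\notin[a,\infty)$, put
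\[
\Theta(y)=t\,f(y)\,\frac{\Psi(t,y)\Phi'(t,z)-\Psi'(t,y)\Phi(t,z)}{y-z}.
\]
By Lemma \ref{growth} and \eqref{FG}, $\Theta=o(|y|^{-1})$ at infinity. Its jump is $2\pi i\,f\,\K(\cdot,z)\,w$, and by Step 2 its residue at $z$ is $f(z)$. Formula \eqref{res} gives $\int f\,\K(\cdot,z)\,w=f(z)$. This proves \eqref{CD} for such $z$, and by continuity for all $z$.

\emph{Step 4: the derivative in $t$.} Differentiating \eqref{ode} in $y$ shows that $L$ preserves $\ker D=\operatorname{span}(u_i)$. So $DL$ annihilates $\ker D$, and $DL=\widetilde LD$ for a monic operator $\widetilde L$ of order two. Comparing the coefficients of $\partial_t^{N+1}$ gives $\widetilde L=\partial_t^2+t^{-1}\partial_t+V(t)$ for some $V$. Since $\widetilde L\Phi=-y\Phi$, differentiating \eqref{CD} gives \eqref{dt}.
\end{proof}

\section{Integrability of Multiplicative Functionals.}

In this section $t=1$.

\begin{lem}\label{ident}
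For every $s\in\R$ we have $\widetilde H^{(s)}=y^{s/2}\E^1_s$.
\end{lem}

\begin{proof}
For $s>-1$ and $w=y^s$, formula \eqref{CD} reads $\widetilde J^{(s)}(y,z)=(yz)^{s/2}\K_w(y,z)$, which is the claim.

Let $s\le-1$ and $n=n_s$. By the first case, $\operatorname{Ran}\widetilde J^{(s+2n)}=y^{s/2}\cdot y^n\E^1_{s+2n}$. The space $y^n\E^1_{s+2n}$ consists of the elements of $\E^1_s$ that vanish at $0$ to order at least $n$. After division by $y^{s/2}$, the other $n$ generators of $\widetilde H^{(s)}$ belong to $\E^1_s$ and vanish at $0$ to the exact orders $0,\dots,n-1$. They therefore span a complement.
\end{proof}

\begin{proof}[Proof of Theorems \ref{criterion} and \ref{closed}]
We work with $\widetilde\B^{(s)}$ and $h(y)=g(4/y)$, and write $Z(h)$ for $Z(g)$. For admissible $w$, let $\mathbb P_w$ be the determinantal measure with kernel $\sqrt{w(y)w(z)}\,\K_w(y,z)$. It exists by the Macchi--Soshnikov theorem \cite{Sos}. Put $\mathfrak d(w)=\det(1+T_w)>0$.

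If $u\ge0$ and both $w$ and $uw$ are admissible, then
\begin{equation}\label{mult}
\int\Psi_u\,d\mathbb P_w=\det(1+T_{w,(u-1)w})=\frac{\mathfrak d(uw)}{\mathfrak d(w)}.
\end{equation}
To see this, expand the product in correlation functions. By Hadamard's inequality, the expectation of $\prod(1+|u-1|)$ is at most $\exp\int|u-1|\,w\,\K_w(y,y)\,dy$, which is finite. So the expansion converges absolutely, and it equals the series \eqref{fredholm}.

\emph{Sufficiency.} Put $\chi_\varepsilon=\chi_{(\varepsilon,\infty)}$. By (B) and Lemma \ref{ident}, the restriction of $\widetilde\B^{(s)}$ to $\Conf_\varepsilon$ is a positive multiple of $\mathbb P_{y^s\chi_\varepsilon}$. For $s>-1$ the same follows from \eqref{mult}, and the particles again do not accumulate at $0$. Hence, for admissible $w=y^sh$,
\[
\int_{\Conf_\varepsilon}\Psi_h\,d\widetilde\B^{(s)}=c_\varepsilon\,\mathfrak d(w\chi_\varepsilon),
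\]
with $c_\varepsilon>0$ independent of $h$. Taking $h=\chi_{\varepsilon'}$ with $\varepsilon'>\varepsilon$ shows that $c_\varepsilon=c$ is independent of $\varepsilon$. Let $\varepsilon\to0$. Monotone convergence and \eqref{trace} give
\begin{equation}\label{Z}
Z(h)=c\,\mathfrak d(w)\in(0,\infty).
\end{equation}
Now let $u\ge0$ be bounded, with $u-1$ compactly supported. Applying \eqref{Z} to $uh$ and using \eqref{mult}, we get
\[
\int\Psi_u\Psi_h\,d\widetilde\B^{(s)}=Z(h)\int\Psi_u\,d\mathbb P_w .
\]
These integrals determine the measure, so $\Psi_h\widetilde\B^{(s)}=Z(h)\mathbb P_w$. Returning to the variable $x$ gives the formula for $\Pi^g$.

\emph{Necessity.} Suppose $0<Z(h)<\infty$, and put $v=\min(|h-1|,1)$. For some $\varepsilon>0$, the sum of $v$ over the particles is finite with positive probability under $\mathbb P_{y^s\chi_\varepsilon}$. For $0\le T\le1$ we have $\det(1-T)\le e^{-\tr T}$. So \eqref{mult} gives, for every $R>\varepsilon$,
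\[
0<\int\Psi_{e^{-v}}\,d\mathbb P_{y^s\chi_\varepsilon}\le\exp\Big(-\int_\varepsilon^R(1-e^{-v})\,y^s\,\K_{y^s\chi_\varepsilon}(y,y)\,dy\Big).
\]
By the lower bound in Lemma \ref{norms}, $\int_1^\infty v\,y^{-1/2}\,dy<\infty$.

For $n\ge2$, put $h_n=\min(h,n)\chi_{1/n}$ and $w_n=y^sh_n$. These weights are admissible, because $|\min(h,n)-1|\le nv$. They increase to $w$, and $\Psi_{h_n}\le\Psi_h$. For $T\ge0$ we have $\det(1+T)\ge\tr T$, so \eqref{Z} gives
\[
\frac{Z(h)}{Z(h_2)}\ge\det(1+T_{w_2,w_n-w_2})\ge\int(w_n-w_2)\,\K_{w_2}(y,y)\,dy .
\]
Letting $n\to\infty$ and using Lemma \ref{norms} again, we obtain $\int(w-w_2)\varrho^2<\infty$. So $w$ is admissible, and Theorem \ref{criterion} is proved.

Theorem \ref{closed} follows from \eqref{CD}, since
\[
\Phi(t,y)\Phi'(t,z)-\Phi'(t,y)\Phi(t,z)=\frac{A(t,y)B(t,z)-B(t,y)A(t,z)}{C(t)^2}
\]
and $4/x-4/x'=4(x'-x)/(xx')$.
\end{proof}

\section{Explicit Kernels: The General Case.}

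We prove Theorem \ref{general}. By Proposition \ref{qr-kernel}, $\K^t_0=\K^t_{w_0}$. By \eqref{fredholm}, $C(t)=\det(1+T_{w_0,\sigma})$ on $\E^t$. So $C(t)>0$, and \eqref{Z} gives $C(1)=Z(g)/Z(g_0)$.

\subsection{Convergence of the series}
Define $B$ for the moment by the series for $A$, with $\Phi_0'$ in place of $\Phi_0$ in the first column.

\begin{lem}\label{conv}
The series for $A$, $B$ and $C$ converge absolutely, locally uniformly in $t>0$ and $y\ge0$, and $B=\partial A/\partial t$. If $\sigma$ is replaced by $\sigma\chi_{(0,R)}$, then the resulting functions tend to $A,B,C$ locally uniformly as $R\to\infty$.
\end{lem}

\begin{proof}
Put $\lambda(y)=(1+y)^{1/2}$. We claim that for $y,\eta\ge0$, locally uniformly in $t$,
\[
|\K^t_0(y,\eta)|\lesssim\varrho(y)\varrho(\eta)\,\frac{\lambda(y)}{\lambda(\eta)}.
\]
If $1+\eta\le2(1+y)$, this follows from the Cauchy--Schwarz inequality and Lemma \ref{norms}, since $\K_0^t(y,y)$ increases with $t$. Otherwise $\eta-y\ge\lambda(\eta)^2/2$, and it follows from \eqref{CD} and the bounds on $\Phi_0,\Phi_0'$.

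Consider the matrix in the $n$-th term of $A$ or $B$, and set $\eta_0=y$. Divide row $i\ge0$ by $\lambda(\eta_i)\varrho(\eta_i)$, and multiply column $j\ge1$ by $\lambda(\eta_j)/\varrho(\eta_j)$. All entries are then bounded by a constant $c$. By Hadamard's inequality, the original determinant is at most
\[
c^{n+1}(n+1)^{(n+1)/2}\,\lambda(y)\varrho(y)\prod_{j=1}^n\varrho(\eta_j)^2
\]
in absolute value. The same argument applies to $C$. As $\int|\sigma|\varrho^2<\infty$, the convergence statements follow.

By \eqref{dt}, the $t$-derivative of each column $j\ge1$ is proportional to the first column. So the derivative of the integrand of $A$ is the integrand of $B$, and $B=\partial A/\partial t$.
\end{proof}

\subsection{The integrable form}
Put $\Phi=A/C$ and $\Xi=B/C$. We show that, for $y,z\ge0$ and $0<\varepsilon<1$,
\begin{align}
(y-z)\K^t_w(y,z)&=\frac t2\big(\Phi(t,y)\Xi(t,z)-\Xi(t,y)\Phi(t,z)\big),\label{gen-CD}\\
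\K^1_w(y,z)-\K^\varepsilon_w(y,z)&=\frac12\int_\varepsilon^1\Phi(t,y)\Phi(t,z)\,t\,dt.\label{gen-dt}
\end{align}
By Theorem \ref{criterion}, identity \eqref{gen-CD} at $t=1$ is \eqref{main}.

The weights $w_0+\sigma\chi_{(0,R)}$ are admissible. By \eqref{trace}, their reproducing kernels converge pointwise to $\K^t_w$ as $R\to\infty$. In view of Lemma \ref{conv}, we may therefore assume that $\sigma$ has bounded support.

Abbreviate $\K=\K^t_w$ and $\K_0=\K^t_0$, and let $\K_0\sigma$ denote the integral operator with kernel $\K_0(y,\eta)\sigma(\eta)$. Integrating $\K_0(y,\cdot)\K(\cdot,z)$ against $w$ gives $\K_0(y,z)$, and integrating it against $w_0$ gives $\K(y,z)$. Hence
\begin{equation}\label{resolvent}
\K(y,z)+\int\K_0(y,\eta)\sigma(\eta)\K(\eta,z)\,d\eta=\K_0(y,z).
\end{equation}
Together with its transpose, this says that $(1+\K_0\sigma)^{-1}=1-\K\sigma$ on continuous functions. Fredholm's formulae for the solution of an integral equation give
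\begin{align*}
\Phi&=(1+\K_0\sigma)^{-1}\Phi_0=\Phi_0-\K\sigma\Phi_0,\\
\Xi&=(1+\K_0\sigma)^{-1}\Phi_0'=\Phi_0'-\K\sigma\Phi_0'.
\end{align*}
Multiply \eqref{resolvent} by $y-z=(y-\eta)+(\eta-z)$ and use \eqref{CD} for $\K_0$. Omitting the argument $t$, we get
\[
(1+\K_0\sigma)\big[(\cdot-z)\K(\cdot,z)\big]=\frac t2\big(\Phi_0\,\Xi(z)-\Phi_0'\,\Phi(z)\big).
\]
Applying $(1+\K_0\sigma)^{-1}$ proves \eqref{gen-CD}.

The kernel $\K=(1+\K_0\sigma)^{-1}\K_0$ is smooth in $t$. Differentiating \eqref{resolvent} and using \eqref{dt} gives
\[
(1+\K_0\sigma)\big[\partial_t\K(\cdot,z)\big]=\frac t2\,\Phi_0\,\Phi(z).
\]
This proves \eqref{gen-dt}.

\subsection{The integral form}
As $\varepsilon\downarrow0$, the closed subspaces $\E^\varepsilon$ of $L^2(w\,dy)$ decrease. So $\K^\varepsilon_w$ converges pointwise to the reproducing kernel of their intersection. The constant in Lemma \ref{growth} does not depend on $\varepsilon\le1$, so every function in the intersection has polynomial growth. The intersection is thus the space of polynomials of degree $j$ with $2j+s<-1$.

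Letting $\varepsilon\downarrow0$ in \eqref{gen-dt} gives \eqref{integral}. The integral converges absolutely: for $y=z$ its integrand is nonnegative, and the general case follows by the Cauchy--Schwarz inequality. Theorem \ref{general} is proved. \qed

\section{Kernels of Bessel Type.}

Fix an admissible $w$. We say that $\K^t_w$ is of Bessel type if it has the form \eqref{type} with the arguments $t^2(y-a)$ and $t^2(z-a)$. The function $g_t$ has weight $t^{2s}w(y/t^2)$, whose kernel on $\E^1$ is $t^{-2s-2}\K^t_w(y/t^2,z/t^2)$. So $\Pi^{g_t}$ is of Bessel type if and only if $\K^t_w$ is. Theorem \ref{converse} is the case $t=1$ of the following statement.

\begin{prop}\label{conv-t}
The kernel $\K^t_w$ is of Bessel type if and only if, for some elementary $M$ and every $c<2t$, we have $\m(z)-M(z)=O(e^{-c\sqrt{-z}})$ as $z\to-\infty$.
\end{prop}

\subsection{Preparations}
The recurrence $\mathcal J_{\nu-1}+y\mathcal J_{\nu+1}=2\nu\mathcal J_\nu$ lets us assume that $\nu\in(-1,0]$ in \eqref{type}. The functions $\mathcal J_\nu(t^2(y-a))$ and $\mathcal J_{\nu+1}(t^2(y-a))$ have the same span over $\C(y)$ as $\phi$ and $\phi'$.

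For real $\nu$ put
\[
\theta_{\nu,a}(y)=\begin{cases}-\dfrac{\pi}{2\sin\pi\nu}\,(a-y)^\nu,&\nu\notin\Z,\\[2mm] -\frac12(y-a)^\nu\log(a-y),&\nu\in\Z.\end{cases}
\]
Its jump across $(a,\infty)$ is $\pi i(y-a)^\nu$. Every elementary function can be written as $r_1\theta+r_2$, where $\theta=\theta_{\nu,a}$ and $\nu\in(-1,0]$. For such $\nu$, the series expansion of $K_\nu$ gives
\begin{equation}\label{split}
\psi=\theta\phi+e,\qquad\psi'=\theta\phi'+e',
\end{equation}
with $e,e'$ entire in $y$.

Let $\Omega=\{z:\re\sqrt{-z}>\kappa_0\}$, and let $\Gamma$ be the parabola $\partial\Omega$, oriented as the boundary of $\Omega$. We take $\kappa_0$ so large that $a$ and all poles of the rational functions below lie inside the parabola. Put
\[
I(\Theta)=\frac1{2\pi i}\int_\Gamma\Theta(z)\,dz .
\]
Cauchy's theorem gives three rules.
\begin{itemize}
\item[(I1)] If $\Theta$ is holomorphic on and inside $\Gamma$, and decays there faster than any power, then $I(\Theta)=0$.
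\item[(I2)] If $\Theta$ is meromorphic on $\overline\Omega$ with finitely many poles, all in $\Omega$, and decays there faster than any power, then $I(\Theta)$ is the sum of its residues.
\item[(I3)] $I(F\m)=\int_0^\infty Fw\,dy$ for every test function $F$.
\end{itemize}
For (I3), use Fubini's theorem and Cauchy's formula inside $\Gamma$, noting that $|y-z|\ge\kappa_0^2$ for $y\ge0$ and $z\in\overline\Omega$. This inequality also shows that $\m$ is polynomially bounded on $\overline\Omega$. By \eqref{bounds} and \eqref{split}, the functions $\phi,\phi',e,e'$ are polynomially bounded inside $\Gamma$.

\begin{lem}\label{laplace}
Let $\Delta$ be holomorphic and polynomially bounded on $\overline\Omega$, and let $\tau>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $I(F\Delta)=0$ for all test functions $F$ of type less than $\tau$;
\item[(ii)] for some polynomial $r$ and every $c<\tau$, we have $\Delta(z)-r(z)=O(e^{-c\sqrt{-z}})$ as $z\to-\infty$.
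\end{itemize}
If $\Delta(z)=O(e^{-c\sqrt{-z}})$ as $z\to-\infty$ for every $c$, then $\Delta=0$.
\end{lem}

\begin{proof}
Put $z=-\zeta^2$. The function $\zeta\Delta(-\zeta^2)$ is holomorphic and polynomially bounded for $\re\zeta\ge\kappa_0$. It is therefore the Laplace transform of a distribution $U$ supported in $[0,\infty)$. For $F$ as in \eqref{test} we have $F(-\zeta^2)=\int\varphi(\xi)e^{\xi\zeta}\,d\xi$. By the inversion formula, $I(F\Delta)$ is a fixed nonzero multiple of $\langle U,\varphi\rangle$.

So (i) says that $U$ is odd on $(-\tau,\tau)$. As $U$ vanishes on the negative axis, this means that on $(-\tau,\tau)$ it is a finite combination of odd derivatives of $\delta_0$. The Laplace transforms of such combinations are the functions $\zeta\,r(-\zeta^2)$ with $r$ a polynomial.

It remains to recall that a distribution of this kind is supported in $[\tau,\infty)$ if and only if its transform is $O(e^{-c\zeta})$ on the positive axis for all $c<\tau$. For the ``if'' part, multiply the transform by $e^{c\zeta}$ and apply the Phragm\'en--Lindel\"of principle in the two quadrants. The product is then polynomially bounded in the half-plane, so the support lies in $[c,\infty)$. This also proves the last assertion.
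\end{proof}

Fix $t$ and write $\K=\K^t_w$. By \eqref{gen-CD},
\begin{equation}\label{A12}
(y-z)\K(y,z)=A_1(y)A_2(z)-A_2(y)A_1(z)
\end{equation}
for some functions $A_1,A_2$. For generic $z_1,z_2>0$ we have $(z_1-z_2)\K(z_1,z_2)\ne0$. Solving a $2\times2$ system then expresses $A_1,A_2$ as linear combinations of $(y-z_i)\K(y,z_i)$, $i=1,2$. So they extend to entire functions, and \eqref{A12} holds on $\C^2$. They have no common zero, because $\K(\cdot,z)\not\equiv0$ for all $z$.

It follows that $\K$ is of Bessel type if and only if, for some $a$ and some $\nu\in(-1,0]$,
\begin{equation}\label{R}
(A_1,A_2)=(\phi,\phi')\,\mathcal R
\end{equation}
with $\mathcal R$ a $2\times2$ matrix of rational functions.

\subsection{Proof of Proposition \ref{conv-t}: necessity}
Assume \eqref{R}. If $\det\mathcal R\equiv0$, then $A_1/A_2$ is rational and $\K$ has finite rank. This is impossible, since $\E^t$ is infinite-dimensional. So we may put
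\[
r_1=\frac t{\det\mathcal R},\qquad(\widehat A_1,\widehat A_2)=r_1\,(\psi,\psi')\,\mathcal R .
\]
By \eqref{jump}, $\widehat A_1A_2-\widehat A_2A_1=1$. By \eqref{split},
\[
(\widehat A_1,\widehat A_2)=r_1\theta\,(A_1,A_2)+(E_1,E_2),
\]
where $E_1,E_2$ are meromorphic in $\C$ with finitely many poles, and $E_1A_2-E_2A_1=1$.

At each pole, one of $A_1,A_2$ is nonzero. If it is $A_1$, write
\[
(E_1,E_2)=\frac{E_1}{A_1}\,(A_1,A_2)-\Big(0,\frac1{A_1}\Big)
\]
and take the principal part of $E_1/A_1$ at that pole. Otherwise take that of $E_2/A_2$. Let $r_2$ be the sum of these principal parts, and put $M=r_1\theta+r_2$. Then the functions $\widehat A_i-MA_i$ are entire and polynomially bounded inside $\Gamma$.

Let $f$ be a test function of type $t$ and let $z\in\Omega$. By \eqref{bounds}, rule (I2) applies to the middle expression below, and (I1) gives the second equality:
\[
f(z)=I\Big(f\,\frac{\widehat A_1\,A_2(z)-\widehat A_2\,A_1(z)}{\cdot-z}\Big)=I\big(f\,\K(\cdot,z)\,M\big).
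\]
By (I3) and the reproducing property, also $f(z)=I(f\,\K(\cdot,z)\,\m)$.

Put $\Delta=\m-M$. The functional $f_2\mapsto I(ff_2\Delta)$ is continuous on $\E^t$ by Lemma \ref{growth}. It vanishes on the functions $\K(\cdot,z)$, $z\in\Omega$, whose span is dense. So it vanishes identically. In particular, $I(f^2\Delta)=0$ for every test function $f$ of type $t$.

Now let $F$ be given by \eqref{test} with type less than $2t$. Then
\[
FS_\varepsilon^2=\int\varphi(\xi)\Big[2\big(S_\varepsilon\cos(\xi\sqrt y/2)\big)^2-S_\varepsilon^2\Big]\,d\xi .
\]
For small $\varepsilon$, both functions being squared are test functions of type $t$. So $I(FS_\varepsilon^2\Delta)=0$, and letting $\varepsilon\to0$ gives $I(F\Delta)=0$. Lemma \ref{laplace} gives the required estimate, once its polynomial is added to $r_2$.

\subsection{Proof of Proposition \ref{conv-t}: sufficiency}
Assume the estimate for $M=r_1\theta+r_2$. By Lemma \ref{laplace} and (I3), we have $\int Fw=I(FM)$ for all test functions $F$ of type less than $2t$.

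Let $r_0$ be a common denominator of $r_1$ and $r_2$, and put $G=r_0\phi$. By \eqref{split}, $GM-r_0r_1\psi$ is entire and polynomially bounded inside $\Gamma$. For every test function $f$ of type less than $t$, rules (I1) and (I2) therefore give
\begin{equation}\label{orth}
\int_0^\infty fGw\,dy=I(fGM)=I(fr_0r_1\psi)=0 .
\end{equation}

The function $G$ has infinitely many zeros. Choose distinct zeros $z_1,\dots,z_n$, so many that $G/\omega\in\E^t$ for $\omega=\prod(y-z_i)$. Consider the functional $f\mapsto\int f\,(G/\omega)\,w\,dy$ on test functions of type less than $t$. If $f$ vanishes at all the $z_i$, then $f/\omega$ is again such a test function, and the functional vanishes at $f$ by \eqref{orth}. So the functional has the form $\sum c_if(z_i)$. By density,
\[
G/\omega=\sum_ic_i\,\K(\cdot,z_i).
\]
By \eqref{A12}, $G$ is a combination of $A_1$ and $A_2$ with polynomial coefficients.

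The same argument applies to $r_0\phi'$, with $\psi'$ in place of $\psi$. Thus $r_0(\phi,\phi')=(A_1,A_2)\mathcal P$ for a polynomial matrix $\mathcal P$. The ratio $\phi'/\phi$ is not rational, since it is asymptotic to $\sqrt{-y}$ as $y\to-\infty$. Hence $\det\mathcal P\not\equiv0$, and \eqref{R} holds with $\mathcal R=r_0\mathcal P^{-1}$. \qed

\subsection{Proof of Corollary \ref{cor}}
If $w$ is quasi-rational, then \eqref{CD} and \eqref{ode} show that every $\K^t_w$ is of Bessel type.

For the converse statements, let $\mathcal A$ be the space of germs at $-\infty$ spanned by the functions $(-z)^\mu G(1/z)$ and $\log(-z)\,G(1/z)$, with $\mu\in\R$ and $G$ meromorphic at $0$. It contains all elementary functions. An element of $\mathcal A$ that decays faster than every power is zero: group the exponents modulo $\Z$ and consider the leading term. In both cases we show that $\m$ is elementary.

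In case (a), suppose that $\K^t_w$ is of Bessel type for an unbounded set of $t$. The functions $M_t$ supplied by Proposition \ref{conv-t} have exponentially small differences. So they all coincide near $-\infty$ with one function $M$. Then $\m-M=O(e^{-c\sqrt{-z}})$ for every $c$, and Lemma \ref{laplace} gives $\m=M$.

In case (b), we have $w(y)=y^sG(1/y)$ for large $y$, with $G$ analytic at $0$. The function $\m(z)-2\theta_{s,0}(z)G(1/z)$ has no jump across the positive axis for large $z$. So it is holomorphic in a punctured neighbourhood of infinity. It is $O(|z|^n/|\im z|)$ for some $n$, and averaging the logarithm of its modulus over unit discs shows that it is polynomially bounded. It is therefore meromorphic at infinity, and $\m\in\mathcal A$. If $\Pi^g$ is of Bessel type, then $\m-M$ is an exponentially small element of $\mathcal A$, and again $\m=M$.

The identity $\m=r_1\theta_{\nu,a}+r_2$ continues to both half-planes. Extend $w$ by zero to the negative axis. Comparing jumps across $\R$ gives
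\[
w(y)=\tfrac12\,r_1(y)(y-a)^\nu\chi_{(a,\infty)}(y)\qquad\text{almost everywhere on }\R.
\]
Since $w\not\equiv0$, we have $a\ge0$ and $r_1$ is real. Absorb the order of $r_1$ at $a$ into $\nu$. Local integrability forces $\nu>-1$ and excludes poles on $(a,\infty)$. Admissibility forces $w(y)\sim y^s$ at infinity. So $w$ has the form \eqref{qr}. \qed

\begin{rem}
{\upshape The bounded set in Corollary \ref{cor}(a) can contain any interval $(0,t_0]$, so the analyticity in (b) cannot be dropped. Take
\[
w(y)=y^{s+m}(1+y)^{-m}+\varepsilon\,y^{-1/2}F(y),\qquad s+m>-1,
\]
where $F\ne0$ is given by \eqref{test} with $\varphi$ real and compactly supported in $\{|\xi|>2t_0\}$. Choose $\varphi$ to be a derivative of high even order, so that $F$ vanishes to high order at $0$. For small $\varepsilon>0$ the weight is nonnegative and admissible, and it is not quasi-rational. If $f_1,f_2\in\E^t$ with $t\le t_0$, then the Fourier transform of $(f_1f_2)(k^2)$ is supported in $[-2t_0,2t_0]$. So the second term of $w$ does not affect the inner product of $\E^t$, and $\K^t_w$ is of Bessel type.}
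\end{rem}

\end{document}
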